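\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{A short proof of Hacking's theorem\\ on moduli of plane curves}
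\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hacking compactified the moduli space of plane curves of degree $d$ by a Deligne--Mumford stack $\cM_d$ of pairs $(X,D)$. For $d$ prime to $3$ he proved that $\cM_d$ is smooth and described the surfaces $X$. We give a short proof, in which one adjunction calculation replaces the classification of degenerations of the plane.
\end{abstract}

\section{Introduction}

Fix $d \ge 4$. When a smooth plane curve of degree $d$ degenerates, one can let the plane degenerate with it. Hacking \cite{Ha} singled out a class of limits $(X,D)$, the \emph{stable pairs}, and proved the following theorem about their moduli stack $\cM_d$.
\begin{enumerate}
\item For every $d$, the stack $\cM_d$ is a proper Deligne--Mumford stack which compactifies the moduli of smooth plane curves (Theorem~\ref{thm-moduli}).
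\item If $3 \nmid d$, the surface $X$ is normal, or consists of two normal surfaces glued along $\bP^1$. Its singularities are explicit cyclic quotients of smooth and normal crossing points (Theorem~\ref{thm-surfaces}).
\item If $3 \nmid d$, the stack $\cM_d$ is smooth, and the pairs with $X \not\cong \bP^2$ form a normal crossing divisor (Theorem~\ref{thm-smooth}).
\end{enumerate}
We prove all three statements, assuming no result of \cite{Ha}.

The main idea is visible in small examples. The double curve $\Delta$ of $X$ is naturally an orbifold, with Euler characteristic $-K_X \cdot \Delta$. For $\bP(1,1,2) \cup \bP(1,1,2)$, which occurs in degree $4$, this number is $\frac32$. For $\bP(1,1,5) \cup \bP(1,4,5)$, which occurs in degree $5$, it is $\frac65$. The factor $3$ in the numerator is forced by the relation $dK_X+3D \sim 0$. By contrast $\bP^2 \cup \bF_1$ gives $2$, so it cannot occur when $3 \nmid d$. Very few orbifold curves of positive Euler characteristic pass this test: there must be one orbifold point, or two of different orders (Lemma~\ref{lem-key}).

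In \cite{Ha}, statements (2) and (3) are deduced from a study of degenerations of the plane in which $D$ is mostly forgotten. The hard steps are these.
\begin{itemize}
\item Rational strictly log canonical points are excluded by listing the degenerate fibres of a ruling, and by computing the signature of a smoothing of a cusp (\cite{Ha}, 8.4, 8.5).
\item Irreducible non-normal surfaces are excluded by a calculation with continued fractions (\cite{Ha}, 6.5). This calculation also supplies the degree of $\cT^1$ on $\Delta$ (\cite{Ha}, 9.2, 9.3).
\item The number of orbifold points on $\Delta$ is bounded using a $\bQ$-factorialisation and a Mori contraction of a $3$-fold (\cite{Ha}, 9.5). The bound is then used to prove $H^2(\cT_X)=0$.
\end{itemize}
Lemma~\ref{lem-key} takes the place of all three. If $X$ is not normal we apply it to the double curve. If $X$ is normal we apply it to a curve extracted from the supposed strictly log canonical point. For smoothness only the sign of the degree of $\cT^1$ matters, and we read this off from a smoothing.

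The definitions, Lemma~\ref{lem-nef}, the bounds on the index and on $b_2$, and the plan of the obstruction calculation are Hacking's. So is the use of divisibility by $3$: the case $(s,\infty)$ of Lemma~\ref{lem-key} is in \cite{Ha}, 7.1. Our proof of (1) is thus a streamlining of his, with the limit constructed as by Koll\'ar and Xu \cite{KX}. The real gain is in (2) and (3). Extracting a curve and contracting the other extremal ray is a method of Keel and McKernan \cite{KeM}. Prokhorov \cite{Pr} and DeVleming \cite{DeV} use related constructions on log canonical degenerations. The Milnor fibre argument goes back to Manetti \cite{Ma}, and the proof of Lemma~\ref{lem-Cartier} follows Kawamata's for terminal points \cite{Ka}. The vanishing of $H^2(\cT_X)$ follows Hacking and Prokhorov \cite{HP}, see also \cite{AEHK}. Lemma~\ref{lem-T1} is a form of a known necessary condition for smoothability, cf.\ \cite{Tz}, Theorem~12.3.

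We do not revisit the other results of \cite{Ha}, such as the list of surfaces for $3 \mid d$ or the sufficient conditions for smoothability. The description of the normal surfaces by Markov triples, announced there, is proved in \cite{HP} and is not used here.

The paper is arranged as follows. Section~\ref{sec-pairs} treats families over a curve, and Section~\ref{sec-QG} the deformation theory. The stack is constructed in Section~\ref{sec-moduli}. From then on $3 \nmid d$. We describe the surfaces in Section~\ref{sec-surfaces} and prove smoothness in Section~\ref{sec-smooth}.

\section{Stable pairs}\label{sec-pairs}

After recalling the definition, we show that a family of smooth plane curves has a unique stable limit. We then record what a stable pair inherits from its smoothing.

\begin{notn}
The ground field is $\bC$, and local descriptions of singularities are analytic. The letter $T$ denotes a germ of a smooth curve with parameter $t$, and $T^{\times}$ the punctured germ. The special fibre of a family $\cX/T$ is $X$.

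Let $X$ be a reduced Cohen--Macaulay surface with normal crossings in codimension $1$. Write $\Delta$ for its double curve, $X^{\nu}$ for its normalisation, and $\Delta^{\nu} \subset X^{\nu}$ for the inverse image of $\Delta$. A pair $(X,B)$ is \emph{slc} if $K_X+B$ is $\bQ$-Cartier and $(X^{\nu},\Delta^{\nu}+B^{\nu})$ is log canonical. An slc surface is \emph{slt} at $P$ if $(X^{\nu},\Delta^{\nu})$ is purely log terminal (plt) over $P$. The \emph{index} of $P$ is the least $r \ge 1$ such that $rK_X$ is Cartier at $P$.
\end{notn}

\begin{defn}\label{defn-stable}
A \emph{stable pair} of degree $d$ consists of a connected projective surface $X$ and an effective $\bQ$-Cartier Weil divisor $D$ with the following properties.
\begin{enumerate}
\item For some rational $c>\frac3d$, the pair $(X,cD)$ is slc and $K_X+cD$ is ample.
\item $dK_X+3D \sim 0$.
\item $(X,D)$ has a \emph{smoothing}, that is, a deformation $(\cX,\cD)/T$ with $K_{\cX}$ and $\cD$ both $\bQ$-Cartier and with $\bP^2$ as the general fibre of $\cX$.
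\end{enumerate}
\end{defn}

It follows that $-K_X$ and $D$ are ample and $K_X^2=9$. Removing an effective $\bQ$-Cartier divisor from a boundary raises every discrepancy over its support. So on a normal surface $Y$, with $C$ reduced and $B$ effective and $\bQ$-Cartier,
\begin{equation}\label{eq-plt}
(Y,C+B) \text{ log canonical} \ \Longrightarrow\ (Y,C) \text{ is plt at each point of } B.
\end{equation}
In particular, $X$ is slt at each point of $D$.

We use adjunction and its inversion in the following form (\cite{Ko3}, Theorem~4.9). Suppose that $\cX$ is normal and Cohen--Macaulay, $X$ is reduced, $\cB$ is effective, and $K_{\cX}+\cB$ is $\bQ$-Cartier. Then $(\cX,X+\cB)$ is log canonical near $X$ exactly when $(X,\cB|_X)$ is slc.

\begin{thm}\label{thm-limit}
After a finite base change, a family of smooth plane curves of degree $d$ over $T^{\times}$ extends to a smoothing of a stable pair. An isomorphism over $T^{\times}$ between two such extensions extends over $T$.
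\end{thm}

\begin{proof}
We use semistable reduction and the semistable minimal model program (\cite{KM}, Chapter~7). After base change there is a smooth projective extension $(\cY,\cD_{\cY})/T$ with $Y+\cD_{\cY}$ a reduced simple normal crossing divisor. Run a $(K_{\cY}+Y+\frac3d\cD_{\cY})$-MMP over $T$. This divisor is trivial on the general fibre. So that fibre is unchanged, and we reach a minimal model $(\cX_1,\cD_1)$. By Lemma~\ref{lem-nef} below, $dK_{\cX_1}+3\cD_1 \sim 0$.

There were finitely many steps, so each is also a step of a $(K_{\cY}+Y+c\cD_{\cY})$-MMP if $c>\frac3d$ is close enough to $\frac3d$. Hence $(\cX_1,X_1+c\cD_1)$ is dlt. Let $(\cX,X+c\cD)$ be its log canonical model over $T$. The relation $dK_{\cX}+3\cD \sim 0$ persists, and $K_{\cX}+c\cD$ is $\bQ$-Cartier and relatively ample. Therefore $K_{\cX}$ and $\cD$ are $\bQ$-Cartier. The $3$-fold $\cX$ is klt, so Cohen--Macaulay, and $(X,D)$ is stable by adjunction.

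Given two extensions, choose a value of $c$ which serves for both. By inversion of adjunction both pairs $(\cX,X+c\cD)$ are log canonical. So both are the log canonical model of a common resolution, whose boundary is its reduced special fibre plus $c$ times the family of curves.
\end{proof}

\begin{lem}\label{lem-nef}
Let $\cX/T$ be flat and projective, with general fibre $\bP^2$ and with $X$ reduced. If a $\bQ$-Cartier Weil divisor $\cB$ is nef over $T$ and has degree $0$ on the general fibre, then $\cB \sim 0$.
\end{lem}

\begin{proof}
The divisor $\cB$ is equivalent to one supported on $X$. Since $X \sim 0$, we may assume that $-\cB$ is effective and omits some component of $X$. If $\cB \ne 0$, one of the omitted components meets its support, necessarily in a curve. Then $\cB$ is negative on an ample curve in that component, which is impossible.
\end{proof}

\begin{lem}\label{lem-smoothing}
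Let $(\cX,\cD)/T$ be a smoothing of a stable pair $(X,D)$.
\begin{enumerate}
\item The sheaf $\cO_{\cX}(\cB)$ is Cohen--Macaulay for each $\bQ$-Cartier Weil divisor $\cB$.
\item $H^i(\cO_X)=H^i(\cO_X(D))=0$ for $i>0$.
\item If $X$ has $n$ components, then $b_2(X) \le n$.
\end{enumerate}
\end{lem}

\begin{proof}
The pair $(\cX,X)$ is log canonical, $X$ is Cartier, and $\cX \setminus X$ is smooth. So $\cX$ is klt, and (1) holds on every klt variety (\cite{KM}, Corollary~5.25). In particular $\cO_{\cX}(\cD)|_X=\cO_X(D)$. The higher direct images of $\cO_{\cX}$ and $\cO_{\cX}(\cD)$ on $T$ are zero by Kawamata--Viehweg vanishing, and (2) follows.

For (3), let $\hat{\cX}$ be the base change to $\bC[[t]]$. Since $H^2(\cO_X)=0$, the maps $\Pic \hat{\cX} \to \Pic X \to H^2(X,\bZ)$ are surjective. The class group of $\hat{\cX}$ has rank at most $n$: the generic fibre contributes $1$, and the components of $X$ satisfy the relation $\sum X_i \sim 0$.
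\end{proof}

\section{$\bQ$-Gorenstein deformations}\label{sec-QG}

We specify the families to be parametrised and give a criterion for a pair to be unobstructed. Only hypersurface singularities need to be deformed, so a patching argument suffices.

\subsection{Canonical coverings}

A point $P \in X$ of index $r$ has a \emph{canonical covering} $Z=\Spec_X \bigoplus_{m=0}^{r-1}\cO_X(mK_X)$. This is a Gorenstein germ with an action of $\mu_r$, free away from $P$, whose quotient is $X$. The sheaf $\omega_Z$ has a semi-invariant generator $\sigma$, and its character is faithful. We write $D_Z$ for the inverse image of $D$.

\begin{defn}
A flat family $(\cX,\cD)/S$ is \emph{$\bQ$-Gorenstein} if, at each point of each fibre, it is the quotient of an equivariant deformation $(\cZ,\cD_{\cZ})/S$ of $(Z,D_Z)$. The same definition is made without $\cD$.
\end{defn}

Away from a closed set which is finite on each fibre, $\omega_{\cX/S}^{\otimes m}(-j\cD)$ is invertible. Let $\omega^{[m]}(-j\cD)$ be its direct image on $\cX$.

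\begin{lem}\label{lem-QG}
A family is $\bQ$-Gorenstein if and only if the sheaves $\omega^{[m]}(-j\cD)$, for $m \in \bZ$ and $j=0,1$, are flat over $S$ with $S_2$ fibres. In that case $\cZ=\Spec_{\cX}\bigoplus_{m=0}^{r-1}\omega^{[m]}$. Every smoothing of a stable pair is $\bQ$-Gorenstein.
\end{lem}

\begin{proof}
Given $(\cZ,\cD_{\cZ})$, the eigensheaves of $\cO_{\cZ}$ and of the ideal of $\cD_{\cZ}$ are flat with $S_2$ fibres. Powers of a semi-invariant lift of $\sigma$ identify them with the $\omega^{[m]}(-j\cD)$ off a fibrewise finite set. They have depth at least $2$ along this set, so the identification holds everywhere.

Conversely, if the condition holds, then $\omega^{[r]}$ is trivial near $P$. The stated formula then defines a deformation of $Z$, and the ideal $\bigoplus \omega^{[m]}(-\cD)$ defines one of $D_Z$. The last assertion follows from Lemma~\ref{lem-smoothing}(1).
\end{proof}

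The slt points which have a $\bQ$-Gorenstein smoothing were listed by Koll\'ar and Shepherd-Barron (\cite{KSB}, 3.10, 4.23 and 5.2). They are:
\begin{enumerate}
\item[(a)] smooth points and Du Val points;
\item[(b)] the pinch point $(x^2=y^2z) \subset \bA^3$;
\item[(c)] $(xy=z^{kr}) \subset \frac1r(1,-1,a)$, with $r \ge 2$, $k \ge 1$ and $(a,r)=1$;
\item[(d)] $(xy=0) \subset \frac1r(1,-1,a)$, with $r \ge 1$ and $(a,r)=1$.
\end{enumerate}
Type (c) is the cyclic quotient singularity $\frac{1}{kr^2}(1,kra-1)$. In types (c) and (d) the displayed hypersurface is $Z$, and $\sigma=dx \wedge dz/x$ has the same character as $z$. In all four types $Z$ is a hypersurface with an invariant equation.

\begin{lem}\label{lem-Cartier}
Let $(X,D)$ be a stable pair and $P \in X$ a point of index $r$. Then $D_Z$ is cut out by one semi-invariant function $f$. If $f$ has the character of $\sigma^m$, then $r$ divides $d-3m$.
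\end{lem}

\begin{proof}
If $P \notin D$, take $f=1$. Otherwise $P$ is slt, so the covering $\cZ$ of a smoothing is a $3$-dimensional hypersurface germ. Since $D$ contains only finitely many singular points of $X$, the $\bQ$-Cartier divisor $\cD_{\cZ}$ is Cartier on the punctured germ. The punctured spectrum of a strictly henselian local complete intersection of dimension at least $3$ has no nontrivial finite \'etale cover (\cite{SGA2}, X.3.4). Hence it has no nontrivial torsion line bundle, and $\cD_{\cZ}$ is principal.

Now $\sigma^d/f^3$ generates $\cO_Z(dK_Z+3D_Z)$. This sheaf has an invariant generator because $dK_X+3D \sim 0$. So $\sigma^d/f^3$ has trivial character.
\end{proof}

\subsection{Obstructions}

Let $\cT_X$ be the sheaf of derivations of $\cO_X$. Let $\cT^1$ be the coherent sheaf on $X$ given locally by the $\mu_r$-invariants of $\mathcal{E}xt^1(\Omega_Z,\cO_Z)$.

\begin{prop}\label{prop-obs}
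Let $(X,D)$ be a stable pair such that $X$ is slt and $H^1(\cT^1)=H^2(\cT_X)=0$. Then the $\bQ$-Gorenstein deformations of $(X,D)$ are unobstructed, and those of first order map onto $H^0(\cT^1)$.
\end{prop}

\begin{proof}
Let $A' \to A$ be a surjection of local Artin $\bC$-algebras with kernel $\bC$. Let $(\cX,\cD)$ be a $\bQ$-Gorenstein deformation over $A$. By Lemma~\ref{lem-QG}, the local $\bQ$-Gorenstein liftings of $\cX$ to $A'$ are the same as the equivariant liftings of $\cZ$. These exist, since we can lift the invariant equation, and their isomorphism classes form a torsor under $\cT^1$.

As $H^1(\cT^1)=0$, we can choose local liftings which are isomorphic on overlaps. The obstruction to glueing such a collection lies in $H^2(\cT_X)=0$. So $\cX$ lifts to some $\cX'$. The case $A=\bC$ shows that each section of $\cT^1$ comes from a first order deformation of $X$.

By Lemma~\ref{lem-Cartier}, $\cD_{\cZ}$ has a single semi-invariant equation, so $\cD$ lifts locally to $\cX'$. The liftings form a torsor under the invariants of $\cO_{D_Z}(D_Z)$, that is, under $\cO_X(D)/\cO_X$. This sheaf has no $H^1$ by Lemma~\ref{lem-smoothing}(2). So $\cD$ lifts globally.
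\end{proof}

\section{The moduli stack}\label{sec-moduli}

We obtain $\cM_d$ as a quotient of a parameter space of embedded pairs. In this section $d$ may be divisible by $3$.

\begin{defn}
In the base of a versal $\bQ$-Gorenstein deformation of a stable pair, take the scheme theoretic closure of the open set where the surface is $\bP^2$. The stack $\cM_d$ parametrises the $\bQ$-Gorenstein families of stable pairs of degree $d$ which are locally pulled back from these closures.
\end{defn}

\begin{thm}\label{thm-moduli}
$\cM_d$ is a separated and proper Deligne--Mumford stack in which the smooth plane curves form a dense open substack. Its coarse space therefore compactifies their moduli space.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-index} below, $-d!K_X$ is an ample Cartier divisor for every stable pair. The Hilbert polynomials of $X$ and $D$ for this polarisation can be computed on a smoothing, so they depend only on $d$. Polarised slc surfaces with a given Hilbert polynomial are bounded (\cite{Ko1}, Theorem~2.1.2). Hence there is a multiple $N$ of $d!$ such that $-NK_X$ is always very ample and has no higher cohomology.

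Consider the corresponding Hilbert scheme of flags $D \subset X \subset \bP^M$. Restrict to the open set where:
\begin{itemize}
\item $X$ is connected, reduced, Cohen--Macaulay, and Gorenstein in codimension $1$;
\item the embedding is by a complete linear system, and $\cO_X$ and $\cO_X(1)$ have no higher cohomology;
\item $D$ is a Cohen--Macaulay curve meeting the singular locus of $X$ in a finite set.
\end{itemize}
For a coherent sheaf on a projective family, the condition that the $S_2$ hulls of its fibres form a flat family is represented by a locally closed decomposition of the base (\cite{Ko2}, Theorem~21; \cite{Ko4}, Chapter~9). In this way impose the condition of Lemma~\ref{lem-QG} for $0 \le m \le N$. Finally require that:
\begin{itemize}
\item $NK_X$ is Cartier and each $D_Z$ is Cartier;
\item the line bundles $\cO_X(NK_X)(1)$ and $\cO_X(N(dK_X+3D))$ are trivial;
\item $(X,cD)$ is slc for some $c>\frac3d$.
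\end{itemize}
These are open conditions: the first by flatness, the second because $H^1(\cO_X)=0$, and the third by \cite{Ko4}, Corollary~4.45.

We obtain a separated scheme $W$ of finite type with an action of $G=\PGL_{M+1}$. The quotient $[W/G]$ is the stack of all $\bQ$-Gorenstein families whose fibres satisfy these conditions. Let $W'$ be the closure of the open set where $X \cong \bP^2$. Every stable pair occurs in $W'$, by Lemmas~\ref{lem-QG} and~\ref{lem-Cartier}. Conversely, a point of $W'$ has a smoothing, on which $dK_{\cX}+3\cD \sim 0$ by Lemma~\ref{lem-nef}. So it is a stable pair. Thus $\cM_d=[W'/G]$.

The smooth plane curves are open and dense in $\cM_d$, so the valuative criteria may be tested on families of them. The uniqueness in Theorem~\ref{thm-limit} shows that the affine morphism $G \times W' \to W' \times W'$ is proper, hence finite. As the characteristic is $0$, the stack $\cM_d$ is separated and Deligne--Mumford. The existence in Theorem~\ref{thm-limit} shows that it is proper.
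\end{proof}

\begin{lem}\label{lem-index}
On a stable pair of degree $d$, every point $P$ has index $r \le d$.
\end{lem}

\begin{proof}
If $P \notin D$ then $r \mid d$. Otherwise we may assume that $P$ has type (c) or (d). Let $f(x,y,z)$ be a semi-invariant equation of $D_Z$, and let $m \le \infty$ be the order of $f(0,0,z)$. If $m<\frac d3$, then $r$ divides the positive integer $d-3m$ by Lemma~\ref{lem-Cartier}, and we are done.

In type (d), adjunction to the $z$-axis gives $cm \le 1$, so $m<\frac d3$. In type (c), pass to the smooth cover $(x,y,z)=(u^{kr},v^{kr},uv)$. There $f$ has multiplicity at least $\min(2m,kr)$. By log canonicity the multiplicity is at most $\frac2c<\frac{2d}{3}$. So $m<\frac d3$ or $r<d$.
\end{proof}

\section{The degenerate surfaces in the case $3 \nmid d$}\label{sec-surfaces}

For the rest of the paper we assume that $3 \nmid d$. We first state the description of the surfaces. We then prove the adjunction lemma and apply it to the non-normal and the normal surfaces in turn.

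\begin{thm}\label{thm-surfaces}
Let $(X,D)$ be a stable pair of degree $d$. Then $X$ is slt, $-K_X$ is ample, $K_X^2=9$, and one of the following holds.
\begin{enumerate}
\item[(A)] $X$ is normal and $\rho(X)=1$.
\item[(B)] $X$ is the union of normal surfaces $X_1$ and $X_2$ meeting along $\Delta \cong \bP^1$, and $\rho(X_1)+\rho(X_2) \le 3$. At each point of $\Delta$ it has the form $(xy=0) \subset \frac1r(1,-1,a)$ with $(a,r)=1$, and $r>1$ at either one or two points.
\end{enumerate}
Every isolated singularity of $X$ has the form $\frac{1}{r^2}(1,ra-1)$ with $r>1$ and $(a,r)=1$. No point of $X$ has index divisible by $3$.
\end{thm}

\begin{proof}
Propositions~\ref{prop-nonnormal} and~\ref{prop-normal} below show that $X$ is slt. They also give (A) or (B), apart from the Picard numbers. These follow from Lemma~\ref{lem-smoothing}(3), since in case (B) the Mayer--Vietoris sequence gives $b_2(X_1)+b_2(X_2) \le b_2(X)+1$. The last assertion follows from Lemma~\ref{lem-Cartier}.

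An isolated singularity has type (a) or (c). Its Milnor fibre $F$ in a smoothing is a free quotient by $\mu_r$ of the Milnor fibre $\tilde F$ of the Du Val point $Z$. The latter is a bouquet of $2$-spheres with negative definite intersection form. So $H_2(F,\bQ)$ is negative definite. But $F$ embeds in $\bP^2$, where no class has negative square. Hence $F$ has the rational homology of a point, and the Euler number of $\tilde F$ is $r$. This excludes the Du Val points, for which $r=1$. In type (c) the Euler number is $kr$, so $k=1$.
\end{proof}

\subsection{Adjunction modulo $3$}

Let $(Y,C)$ be a log canonical pair, with $Y$ a normal projective surface and $C$ reduced. Let $\Gamma$ be a component of $C$, with normalisation $\Gamma^{\nu}$ of genus $g$. At a point of $\Gamma$ where $(Y,C)$ is plt, it has the form $(\frac1r(1,a),(x=0))$, and we say that the point has \emph{order} $r$. We give the remaining points of $\Gamma^{\nu}$ order $\infty$. Writing $r_Q$ for the order of $Q$, the adjunction formula reads
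\begin{equation}\label{eq-adj}
-(K_Y+C)\cdot\Gamma=2-2g-\sum_{Q \in \Gamma^{\nu}}\Bigl(1-\frac{1}{r_Q}\Bigr).
\end{equation}
See \cite{KM}, Theorem~4.15 and \cite{FA}, Chapter~16. We also use the connectedness theorem: if $-(K_Y+C)$ is ample, then the locus where $(Y,C)$ is not klt is connected (\cite{FA}, Theorem~17.4).

\begin{lem}\label{lem-key}
Let $D$ be an effective $\bQ$-Cartier Weil divisor on $Y$ such that $d(K_Y+C)+3D$ is numerically trivial. Suppose that $D \cdot \Gamma>0$ and that $(Y,C)$ is plt at each point of $D \cap \Gamma$. Then $\Gamma \cong \bP^1$ and $(Y,C)$ is plt along $\Gamma$. Moreover, $\Gamma$ has either one point of order greater than $1$, or two such points with different orders.
\end{lem}

\begin{proof}
Let $\delta$ be the number in \eqref{eq-adj}, and let $l$ be the least common multiple of the finite orders. The divisor $lD$ is Cartier along $\Gamma$, and $3(lD\cdot\Gamma)=d\,l\delta$. So $l\delta$ is a positive multiple of $3$.

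Since $\delta>0$, we have $g=0$. The table lists all collections of orders which have $\delta>0$ but violate the conclusion. Here $1 \le s<\infty$, and all other points have order $1$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|cccccc|}\hline
\text{orders} & (s,s) & (s,\infty) & (2,2,s) & (2,3,3) & (2,3,4) & (2,3,5)\\ \hline
\delta & 2/s & 1/s & 1/s & 1/6 & 1/12 & 1/30\\
l\delta & 2 & 1 & 1 \text{ or } 2 & 1 & 1 & 1\\ \hline
\end{array}
\]
No entry of the last row is a multiple of $3$.
\end{proof}

\subsection{The non-normal surfaces}

\begin{prop}\label{prop-nonnormal}
Let $(X,D)$ be a stable pair with $X$ not normal. Then $X$ is slt, and consists of two normal surfaces meeting along $\Delta \cong \bP^1$. All points of $\Delta$ have type (d), and either one or two have index greater than $1$.
\end{prop}

\begin{proof}
Being Cohen--Macaulay, $X$ is connected in codimension $1$ and $\Delta \neq 0$. So $C \ne 0$ for each component $(Y,C)$ of $(X^{\nu},\Delta^{\nu})$. By \eqref{eq-plt} and the ampleness of $D$, Lemma~\ref{lem-key} applies to every component of $C$. Thus $(Y,C)$ is plt along $C$. By the connectedness theorem, $C \cong \bP^1$ and $(Y,C)$ is plt everywhere. So $X$ is slt, and the points of $\Delta$ have type (b) or (d).

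Suppose that $X$ is irreducible. The lemma provides a point of $C$ of order $r>1$. It lies over a point of type (d), because a pinch point has smooth normalisation. The two branches of $X$ there give two points of $C$ with the same order $r$, contrary to the lemma.

So $X$ is reducible. Each component of $X^{\nu}$ carries just one curve of $\Delta^{\nu}$. Hence there are exactly two components, and every point of $\Delta$ has a preimage in both. This excludes pinch points. The local form (d) now shows that both components are normal and that $\Delta \cong C$. The index of a point of $\Delta$ is its order on $C$, so the last assertion is that of the lemma.
\end{proof}

\subsection{The normal surfaces}

\begin{prop}\label{prop-normal}
Let $(X,D)$ be a stable pair with $X$ normal. Then $X$ is klt.
\end{prop}

\begin{proof}
Suppose not. By the connectedness theorem there is just one point $P$ where $X$ is not klt, and $P \notin D$ by \eqref{eq-plt}. There is a projective birational morphism $\pi\colon Y \to X$, with $Y$ klt, whose exceptional locus is an irreducible curve $E$ over $P$ satisfying
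\[
K_Y+E=\pi^*K_X.
\]
Indeed, take a dlt modification with exceptional curves $E_i$, choose one of them as $E$, and run the $(K+\sum E_i-\epsilon E)$-MMP over $X$. It never contracts $E$, and it continues as long as another exceptional curve meets $E$.

We regard $D$ as a divisor on $Y$, disjoint from $E$. Since $b_2(Y) \le b_2(X)+1 \le 2$, the cone of curves of $Y$ is spanned by $E$ and one other ray $R$. An ample class is a positive combination of the two, so $E\cdot R>0$ and $D \cdot R>0$. Hence $(K_Y+E)\cdot R<0$ and $K_Y\cdot R<0$. Let $\phi\colon Y \to Y'$ be the contraction of $R$.

Suppose that $Y'$ is a curve, and let $F$ be a general fibre. Then $K_Y\cdot F=-2$, and $E\cdot F$ is a positive integer less than $2$. So $3D\cdot F=-d(K_Y+E)\cdot F=d$, which is impossible.

Thus $\phi$ contracts a curve to a point $Q$, and $\rho(Y')=1$. The images $E'$ and $D'$ of $E$ and $D$ meet at $Q$ and nowhere else. The pair $(Y',E'+\frac3dD')$ is log canonical, because $(Y,E+\frac3dD)$ is log canonical with numerically trivial log canonical divisor. By \eqref{eq-plt}, Lemma~\ref{lem-key} applies to $(Y',E')$ and $D'$. So $E \cong E' \cong \bP^1$, all orders on $E'$ are finite, and at most two exceed $1$.

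Now compare $E$ with $E'$. They have the same orders away from $Q$. On $E$ the sum in \eqref{eq-adj} equals $2$, since $(K_Y+E)\cdot E=0$, and the point over $Q$ contributes at most $1$. So there are exactly two other points of order greater than $1$. Their orders $r$ and $s$ are finite, and $Q$ has order $1$ on $E'$. The reciprocals of the three orders on $E$ sum to $1$, so these orders form one of the triples
\[
(2,2,\infty),\quad (3,3,3),\quad (2,4,4),\quad (2,3,6).
\]
In each case $\lcm(r,s) \le 6$. The divisor $\lcm(r,s)E'$ is Cartier and ample, so $E'^2 \ge \frac16$. Contracting a curve cannot decrease the square of a divisor. Using $\rho(Y')=1$ we conclude that
\[
9=(K_Y+E)^2 \le (K_{Y'}+E')^2=\frac{\bigl((K_{Y'}+E')\cdot E'\bigr)^2}{E'^2}
\le 6\Bigl(\frac1r+\frac1s\Bigr)^2 \le 6,
\]
a contradiction.
\end{proof}

\section{Smoothness in the case $3 \nmid d$}\label{sec-smooth}

It remains to check the two vanishings in Proposition~\ref{prop-obs}. The local equations in Theorem~\ref{thm-surfaces} show that $\cT^1$ is a direct sum. It has a summand $\bC$ at each isolated singularity and, in case (B), a line bundle $L$ on $\Delta \cong \bP^1$.

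By the equivariant Morse lemma with parameters, the covering of a $\bQ$-Gorenstein deformation over a germ $S$ at a singular point $P$ has the form
\begin{equation}\label{eq-local}
xy=g_P(z^r,s), \qquad s \in S.
\end{equation}
Here $g_P(z^r,0)$ is $z^r$ if $P$ is isolated, and is $0$ if $P \in \Delta$.

\begin{thm}\label{thm-smooth}
If $3 \nmid d$, every stable pair of degree $d$ has unobstructed $\bQ$-Gorenstein deformations, and $\cM_d$ is smooth. The locus where $X \not\cong \bP^2$ is a normal crossing divisor.
\end{thm}

\begin{proof}
In case (B), Lemma~\ref{lem-T1} below, applied to a smoothing, shows that $\deg L \ge 0$. So $H^1(\cT^1)=0$ in both cases. Also $H^2(\cT_X)=0$ by Lemma~\ref{lem-H2}. By Proposition~\ref{prop-obs}, the base $S$ of a versal $\bQ$-Gorenstein deformation of $(X,D)$ is smooth. The open subset where the surface is $\bP^2$ is nonempty, so its closure is all of $S$. Hence $\cM_d$ is smooth.

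By Theorem~\ref{thm-surfaces}, a fibre over $S$ with no point of index greater than $1$ is a smooth del Pezzo surface of degree $9$, that is, $\bP^2$. In \eqref{eq-local} with $r>1$, the fibre has such a point exactly when its covering contains the origin. So the boundary is the union of the zero sets of the functions $u_P=g_P(0,s)$, where $P$ runs over the points of $X$ of index greater than $1$.

The differential $du_P$ at $0$ is the surjection $T_0S \to H^0(\cT^1)$ followed by evaluation at $P$. At most two of the points $P$ lie on $\Delta$. So the $du_P$ are nonzero, and they are linearly independent unless $L$ is trivial and two of the points, say $P$ and $P'$, lie on $\Delta$. In that case they become independent when $P'$ is omitted, and we claim that $u_P$ and $u_{P'}$ have the same zero set.

Restrict the family to any curve germ in $(u_P=0)$. If $g_{P'}$ were nonzero on it, Lemma~\ref{lem-T1} would give a nonzero section of the trivial bundle $L$ vanishing at $P$. So $u_{P'}=0$ on the germ, and the claim follows by symmetry.
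\end{proof}

\begin{lem}\label{lem-T1}
In case (B), let $\cX/T$ be a $\bQ$-Gorenstein deformation of $X$ such that $g_P \ne 0$ for some $P \in \Delta$. Then there is an integer $k \ge 1$ such that
\[
g_P \equiv t^k\gamma_P(z^r) \mod t^{k+1} \qquad \text{for all } P \in \Delta,
\]
and the $\gamma_P$ define a nonzero global section of $L$.
\end{lem}

\begin{proof}
Let $k \le \infty$ be the order of $g_P$ in $t$. At a general point of $\Delta$ near $P$, the $3$-fold $\cX$ has equation $xy=t^k$, where $t^{\infty}=0$. So $k$ is independent of $P$, and hence finite.

The Kodaira--Spencer class of $\partial/\partial t$ is a global section of the relative version of $\cT^1$. Locally this sheaf is the invariant part of $\bC\{z,t\}/(g_P,\partial g_P/\partial z)$, and the section is $\partial g_P/\partial t$. Reduce modulo $t^k$. The sheaf becomes $\bC\{z^r\}[t]/(t^k)$ and the section becomes $kt^{k-1}\gamma_P$. Multiplication by $t^{k-1}$ identifies $L$ globally with the subsheaf of multiples of $t^{k-1}$. So the $\gamma_P$ patch to a section of $L$.
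\end{proof}

\begin{lem}\label{lem-H2}
$H^2(\cT_X)=0$.
\end{lem}

\begin{proof}
By Serre duality we must show that $\Hom(\cT_X,\omega_X)=0$. A nonzero homomorphism $\theta$ is nonzero at the generic point of some component $Y$ of $X$. Put $C=0$ in case (A) and $C=\Delta$ in case (B). Work away from the finitely many points where $X$ is neither smooth nor normal crossing.

A vector field on $Y$ which vanishes along $C$ extends by zero to $X$. Its image under $\theta$ is a section of $\omega_X$ supported on $Y$, that is, a section of $\omega_Y$. We obtain a nonzero map $\cT_Y(-C) \to \omega_Y$, and so, by reflexivity, an inclusion
\[
\cO_Y(-K_Y-C) \hookrightarrow \Omega_Y^{\vee\vee}
\]
on all of $Y$. On a projective log canonical variety, a $\bQ$-Cartier reflexive subsheaf of $\Omega^{\vee\vee}$ of rank $1$ has Iitaka dimension at most $1$ (Bogomolov--Sommese vanishing, \cite{GKKP}, Theorem~7.2). But $Y$ is klt and $-(K_Y+C)$ is ample, a contradiction.
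\end{proof}

\end{document}
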